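\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{\mathbb A_{\inf}}
\newcommand{\bM}{\mathbb M}
\newcommand{\hM}{\widehat{\mathbb M}}
\newcommand{\CO}{\mathcal O}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fm}{\mathfrak m^{\flat}}
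\newcommand{\fn}{\mathfrak n}
\newcommand{\txi}{\widetilde{\xi}}
\newcommand{\prism}{\Delta}
\newcommand{\hsum}{\mathop{\widehat{\bigoplus}}\nolimits}
\newcommand{\Cech}{\check C}
\newcommand{\Mapc}{\operatorname{Map}_{\mathrm{cont}}}
\newcommand{\Mapm}{\operatorname{Map}_{\mu}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Br}{\mathrm{Bar}}
\newcommand{\Kos}{\mathrm{Kos}}

\begin{document}

\title[Prismatic and $A_{\inf}$-cohomology via analytic cochains]
{Prismatic cohomology and $A_{\inf}$-cohomology via analytic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tsuji's theorem that a locally finite free prismatic crystal and its relative Breuil-Kisin-Fargues module have the same cohomology. Locally, the normalized \v Cech complex of the crystal consists of those continuous cochains of $\Z_p^d$ whose Mahler coefficients are sufficiently divisible by $\mu=[\varepsilon]-1$. It is contained in the d\'ecalage of the complex of all normalized continuous cochains, and the inclusion is a quasi-isomorphism. No $q$-Higgs modules are needed. The compatibility with inverse images, Frobenius, and tensor products can be read off from the construction.
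\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

M.~Morrow and T.~Tsuji \cite{MT} attached to each locally finite free prismatic crystal a relative Breuil-Kisin-Fargues module, which is a coefficient object for the $A_{\inf}$-cohomology of \cite{BMS}. Tsuji \cite{Ts2} then proved that the crystal and the module have the same cohomology. In this paper we give a short proof of his theorem. Apart from the definitions of \cite{MT}, it relies only on basic properties of prisms, of the pro-\'etale site, and of the d\'ecalage functor.

Fix a perfectoid field $C$ of mixed characteristic $(0,p)$ and a compatible system $\varepsilon=(\zeta_{p^n})_{n\geq0}$ of primitive $p^n$th roots of unity in $C$. Write $\CO$ for the ring of integers, $\CO^\flat$ for its tilt, and $\fm$ for the maximal ideal of $\CO^\flat$. In $A=A_{\inf}=W(\CO^\flat)$ put
\[
q=[\varepsilon],\qquad \mu=q-1,\qquad \txi=(q^p-1)/(q-1).
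\]
Then $(A,(\txi))$ is a bounded prism, and $\theta\circ\varphi^{-1}$ identifies $A/\txi$ with $\CO$. A separated smooth $p$-adic formal scheme $\fX$ over $\CO$, with adic generic fiber $X$, comes with two morphisms of topoi
\[
u\colon(\fX/A)_{\prism}^{\sim}\longrightarrow\fX_{\mathrm{Zar}}^{\sim},\qquad
\nu\colon X_{\text{pro\'et}}^{\sim}\longrightarrow\fX_{\mathrm{Zar}}^{\sim}.
\]
Evaluating a locally finite free crystal $\CF$ on the prisms $\bA(V)$ of affinoid perfectoids $V$ gives a sheaf $\bM$ on $X_{\text{pro\'et}}$. This is the relative Breuil-Kisin-Fargues module of $\CF$. With a hat for derived $p$-adic completion, one sets
\[
A\Omega_{\fX}(\bM)=L\eta_\mu\bigl(\widehat{R\nu_*\bM}\bigr)=L\eta_\mu R\nu_*\hM .
\]

\begin{theorem}[Tsuji; see Theorem \ref{thm:global}]\label{thm:intro}
For every separated smooth $p$-adic formal scheme $\fX$ over $\CO$ and every locally finite free crystal $\CF$ on $(\fX/A)_\prism$, with relative Breuil-Kisin-Fargues module $\bM$, there is a canonical isomorphism
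\[
\kappa_{\CF}\colon Ru_*\CF\xrightarrow{\ \cong\ }A\Omega_{\fX}(\bM)
\]
in $D^+(\fX_{\mathrm{Zar}},A)$, functorial in $\CF$.
\end{theorem}

The proof runs as follows. Let $S$ be a finite set of units on an affine open of $\fX$, containing a system of coordinates. It determines two coverings. On the prismatic side, $T_S$ classifies lifts $x_s$ of the units $s\in S$ with $\delta(x_s)=0$. On the pro-\'etale side, $V_S$ classifies their $p$-power roots. The group $\Gamma=\Z_p^S$ acts on both. Call a function on $\Z_p^d$ \emph{$\mu$-analytic} if it has the form
\[
a\longmapsto\sum_{k\in\N^d}\mu^{|k|}\binom ak m_k,\qquad m_k\to0 .
\]
We show that the \v Cech complex of $\CF$ for $T_S$ is the complex of $\mu$-analytic cochains of $\Gamma$ with values in $\CF(T_S)$. A normalized $n$-cochain only involves terms with $|k|\geq n$, so it is divisible by $\mu^n$. Hence the evident restriction map of normalized \v Cech complexes factors through the d\'ecalage:
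\begin{equation}\label{eq:intro}
\Cech(T_S,\CF)\longrightarrow\eta_\mu\Cech(V_S,\bM)\subset\Cech(V_S,\bM).
\end{equation}
This is the comparison map. It is strictly functorial in $S$ and in the open set, so it globalizes by a filtered colimit. When $S$ is a system of coordinates, it is a quasi-isomorphism. The main reason is that the bar and Koszul resolutions of $\Z$ over a polynomial ring are homotopy equivalent as \emph{graded} complexes.

Since \eqref{eq:intro} comes from a map of cosimplicial modules, the compatibility of $\kappa_\CF$ with inverse images, Frobenius, and tensor products needs no further construction (Proposition \ref{prop:compat}).

\begin{remark}
(1) For the structure sheaf, the theorem is due to B.~Bhatt and P.~Scholze \cite[Theorem 17.2]{BS}, who pass through $q$-de Rham cohomology. Tsuji's proof, stated for quasi-compact $\fX$, rests on his description \cite{Ts1} of crystals and their cohomology by $q$-Higgs modules. He globalizes by means of simplicial framed embeddings and sheaves with profinite group action, which requires a study of the functoriality and the products of Koszul complexes. None of this is used below: Koszul complexes serve only to test, in one chart, a map that is already defined. We do not check that $\kappa_\CF$ coincides with the map constructed in \cite{Ts2}.

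(2) The sheaf $T_S$ is a torsor under a power of the group $G$ of rank one units congruent to $1$. This group was studied by V.~Drinfeld \cite{Dr} and by Bhatt and J.~Lurie \cite[\S4]{BL}. Proposition \ref{prop:G} is Drinfeld's description of $G$ over the $q$-de Rham prism; we include a direct proof. Drinfeld also applies his results to the prismatic cohomology of $\mathbb G_m$ \cite[Appendix A]{Dr}. The Rees algebra of integer-valued polynomials occurring there also appears in \cite{MRT}.

(3) Mapping a pro-\'etale Galois covering equivariantly to a prismatic covering is a familiar device for Hodge-Tate crystals; see \cite{MW} and \cite{AHL}. The colimit over all finite sets of units comes from \cite[\S12]{BMS} and \cite[\S17]{BS}. The arguments of \S\ref{sec:local} are not new either. They adapt \cite[\S9]{BMS}, \cite{Bh}, and \cite[\S3]{CK}, and versions with coefficients are in \cite{MT} and \cite[\S9]{Ts2}. We give them in full. The contribution of this paper is the factorization \eqref{eq:intro} and its analysis in Propositions \ref{prop:vanEst} and \ref{prop:cech}.

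(4) Y.~Tian \cite{Ti} proved a local semistable analogue of the theorem by means of $q$-Higgs modules. H.~Diao, Z.~Duan, and Z.~Yao \cite{DDY} developed logarithmic $A_{\inf}$-cohomology with coefficients, using $q$-connections. We treat only the smooth case.
\end{remark}

In \S\ref{sec:review} we state the facts taken from the literature. We study $\mu$-analytic cochains in \S\ref{sec:cochains} and the group $G$ in \S\ref{sec:units}. The map \eqref{eq:intro} is constructed in \S\ref{sec:map}. The theorem is proved locally in \S\ref{sec:local} and globally in \S\ref{sec:global}.

Unless another ideal is named, \emph{complete} means $(p,\mu)$-adically complete and separated, and convergence refers to this topology. It is also the $(p,\txi)$-adic topology, as $\txi\equiv\mu^{p-1}\bmod p$. Complete flatness and complete \'etaleness are meant in the sense of \cite{BS}, for the same ideal. The completed direct sum $\hsum$ of complete modules consists of the families tending to $0$. For a complex $K$ and an element $g$, we write $K/g$ for the cone of $g$ on $K$.

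\section{Prismatic crystals, relative Breuil-Kisin-Fargues modules, and d\'ecalage}
\label{sec:review}

Put $A_0=\Z_p[[q-1]]$, with $\delta(q)=0$. By a \emph{prism} we mean a bounded prism over $(A_0,(\txi))$; its ideal is generated by $\txi$ and is omitted from the notation. An element $x$ of a $\delta$-ring has \emph{rank one} if $\delta(x)=0$.

Fix $\fX$ and $\CF$ as in Theorem \ref{thm:intro}. The objects of $(\fX/A)_\prism$ are the prisms $P$ over $A$ with an $\CO$-morphism $\Spf(P/\txi)\to\fX$, and the topology is the flat one. The crystal $\CF$ assigns to $P$ a finite projective $P$-module $\CF(P)$, compatibly with base change. We use the following facts.

\begin{itemize}
\item[(P1)] A complete and completely flat $\delta$-algebra over a prism is a prism. Let $B$ be a complete $\delta$-$A_0$-algebra and $B'$ a complete and completely \'etale $B$-algebra. Then $B'$ has a unique compatible $\delta$-structure, and every $B$-algebra map from $B'$ to a complete $\delta$-$B$-algebra respects $\delta$ \cite[Lemma 3.7, Lemma 2.18 and its proof]{BS}.
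\item[(P2)] For a prism $P$ and $b\in P$, there is a universal prism $P[x]\{\frac{x-b}{\txi}\}$ over $P$ with a rank one element $x\equiv b\bmod\txi$. It is completely flat over $P$, and its formation commutes with completed base change in $P$ \cite[Proposition 3.13]{BS}.
\item[(P3)] The structure sheaf has no higher cohomology on any object $P$ \cite[Corollary 3.12]{BS}. The same then holds for $\CF$, whose restriction to $P$ is a summand of a finite free module.
\end{itemize}

Let $\CB$ be the basis of $X_{\text{pro\'et}}$ formed by the affinoid perfectoids lying over the generic fiber of some affine open of $\fX$. The next facts are in \cite[\S4, Lemma 5.10, Theorem 6.5, Corollary 6.6]{Sc} and \cite[Lemma 5.6, \S8]{BMS}.

\begin{itemize}
\item[(A1)] Let $\Spf R\subset\fX$ be \'etale over $\Spf\CO\langle t_1^{\pm1},\dots,t_d^{\pm1}\rangle$. Extracting all $p$-power roots of the $t_i$ gives an affinoid perfectoid, on which the value of $\widehat\CO^+$ is the $p$-adic completion of $R\otimes_{\CO[t_i^{\pm1}]}\CO[t_i^{\pm1/p^\infty}]$. A tower of finite \'etale covers of an affinoid perfectoid is affinoid perfectoid.
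\item[(A2)] For $V\in\CB$ we have $\bA(V)=W(\widehat\CO^+(V)^\flat)$ and $H^0(V,\bA/p)=\bA(V)/p$. For $i>0$, the ideal $\fm$ kills $H^i(V,\bA/p)$.
\item[(A3)] For $V\in\CB$ and a profinite set $Z$, we have $\bA(V\times Z)=\Mapc(Z,\bA(V))$.
\end{itemize}

The ring $\bA(V)$ is a prism, and $\theta\circ\varphi^{-1}$ identifies its reduction modulo $\txi$ with $\widehat\CO^+(V)$. The latter is flat over $\CO$, so $\bA(V)$ is completely flat over $A$. We obtain a functor $\alpha\colon\CB\to(\fX/A)_\prism$, $V\mapsto\bA(V)$. By definition \cite[Theorem 5.15]{MT}, \cite[\S6]{Ts2}, the sheaf $\bM$ is given on $\CB$ by $\bM(V)=\CF(\alpha(V))$. Thus
\begin{equation}\label{eq:Mlocal}
\bM|_V=\bM(V)\otimes_{\bA(V)}\bA|_V\qquad(V\in\CB).
\end{equation}
As $\bM(V)$ is finite projective, (A3) and the cohomological assertions of (A2) hold for $\bM$ as well.

For a complex $K$ of $\mu$-torsion free modules or sheaves, $\eta_\mu K$ is the complex with terms $\{x\in\mu^nK^n\mid dx\in\mu^{n+1}K^{n+1}\}$. It induces a functor $L\eta_\mu$ on derived categories, which commutes with filtered colimits and stalks and has the following properties \cite[\S6]{BMS}.

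\begin{itemize}
\item[(L1)] $H^n(L\eta_\mu K)\cong H^n(K)/H^n(K)[\mu]$, naturally in $K$ \cite[Lemma 6.4]{BMS}.
\item[(L2)] $(L\eta_\mu K)/\mu$ is naturally isomorphic to the complex $H^\bullet(K/\mu)$ with the Bockstein differential \cite[Proposition 6.12]{BMS}.
\end{itemize}

\begin{lemma}\label{lem:flat}
Let $M$ be a complete and completely flat $A$-module, and let $g=\varphi^{-j}(\mu)$ with $j\geq0$. Then $M$ is $g$-torsion free, and $M/gM$ is $p$-torsion free and $p$-adically complete and separated.
\end{lemma}

\begin{proof}
The complex $Q=M\otimes^L_AA/g$ is derived $p$-complete, and so are its cohomology groups $M[g]$ and $M/gM$. Since $g$ divides $\mu$, the complex $Q/p=M\otimes_A^LA/(p,g)$ is concentrated in degree $0$. Hence $M[g]$ is $p$-divisible, therefore zero, and $M/gM$ is $p$-torsion free, therefore classically $p$-complete.
\end{proof}

\section{$\mu$-analytic cochains}\label{sec:cochains}

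Let $S$ be a finite set, and let $\Gamma=\Z_p^S$ with standard generators $\gamma_s$. In the group ring $\Z[\Gamma]$ put $z_s=\gamma_s-1$. For $k\in\N^S$ and $a\in\Gamma$ write
\[
|k|=\sum_sk_s,\qquad z^k=\prod_sz_s^{k_s},\qquad
\binom ak=\prod_s\binom{a_s}{k_s},\qquad e_k(a)=\mu^{|k|}\binom ak .
\]
Let $M$ be a complete $A$-module. Mahler's theorem, applied modulo each power of $(p,\mu)$, gives $\Mapc(\Gamma,M)=\hsum_kM\binom ak$. The $k$th coefficient of a function $f$ is $f(z^k)$, where $f$ is extended additively to $\Z[\Gamma]$.

\begin{definition}
Assume that $M$ is $\mu$-torsion free. A function $\Gamma\to M$ is \emph{$\mu$-analytic} if it equals $\sum_km_ke_k$ with $m_k\in M$ and $m_k\to0$. These functions form a submodule
\[
\Mapm(\Gamma,M)=\hsum_kMe_k\subset\Mapc(\Gamma,M).
\]
An $A$-linear action of $\Gamma$ on $M$ is \emph{$\mu$-analytic} if all its orbit maps are.
\end{definition}

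The Mahler coefficients of the orbit map of $m$ are the $z^km$. So $z^km\to0$ if the action is continuous. If it is $\mu$-analytic, there are commuting $A$-linear operators $\nabla_s$ on $M$ with
\begin{equation}\label{eq:nabla}
\gamma_s=1+\mu\nabla_s,\qquad \nabla^km\to0\quad\text{as }|k|\to\infty\text{, for each }m\in M.
\end{equation}

For a continuous $A$-linear action, let $N(\Gamma,M)$ be the complex of continuous inhomogeneous cochains that are normalized, i.e.\ vanish when one argument is the identity. Let $K(M)$ be the Koszul complex of the operators $z_s$ on $M$. For a $\mu$-analytic action put $N^n_\mu(\Gamma,M)=N^n(\Gamma,M)\cap\Mapm(\Gamma^n,M)$.

\begin{proposition}\label{prop:vanEst}
{\rm(1)} For a continuous $A$-linear action on $M$, there is a quasi-isomorphism $N(\Gamma,M)\to K(M)$, functorial in $M$.

{\rm(2)} For a $\mu$-analytic action, $N_\mu(\Gamma,M)$ is a subcomplex of $\eta_\mu N(\Gamma,M)$, and the inclusion is a quasi-isomorphism.
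\end{proposition}

\begin{proof}
Grade the monoid ring $\Lambda=\Z[\N^S]=\Z[z_s\,(s\in S)]$ by $\deg z_s=1$. For a graded $\Lambda$-module $B=\bigoplus_{j\geq0}B_{(j)}$ define
\begin{align*}
H(B)&=\{f\in\operatorname{Hom}_\Lambda(B,M)\mid f(B_{(j)})\to0\},\\
H_\mu(B)&=\{f\in\operatorname{Hom}_\Lambda(B,M)\mid f(B_{(j)})\subset\mu^jM\text{ for all }j,\ \ \mu^{-j}f(B_{(j)})\to0\},
\end{align*}
the second only in case (2). Here a sequence of subsets tends to $0$ if each $(p,\mu)^iM$ contains almost all of them. Then $H_\mu\subset H$ are additive functors of $B$ for degree preserving maps. Suppose that $B$ is free on a homogeneous basis with finitely many elements in each degree. Then the conditions need only be tested on the basis, because $z_s$ and $\nabla_s$ are $A$-linear and $z^km\to0$, resp.\ $\nabla^km\to0$, for each $m$.

We apply these functors to two graded free resolutions of $\Z=\Lambda/(z_s)_s$. The first is the normalized bar resolution $\Br_n=\Lambda\otimes(\Lambda/\Z)^{\otimes n}$, with basis $[z^{k_1}|\cdots|z^{k_n}]$, where all $k_i\neq0$. A $\Lambda$-linear map $\Br_n\to M$ is a normalized $n$-cochain on the dense submonoid $\N^S\subset\Gamma$, and its values on the basis are its Mahler coefficients. Therefore
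\[
H(\Br)=N(\Gamma,M),\qquad H_\mu(\Br)=N_\mu(\Gamma,M).
\]
In particular $N_\mu(\Gamma,M)$ is a subcomplex. The basis of $\Br_n$ lies in degrees $\geq n$, so $N^n_\mu\subset\mu^nN^n$ for all $n$. Hence $N_\mu(\Gamma,M)\subset\eta_\mu N(\Gamma,M)$.

The second is the Koszul resolution $\Kos_n=\Lambda\otimes\bigwedge^n\Z^S$. Its basis is finite and lies in degree exactly $n$. So $H(\Kos)=K(M)$, and $H_\mu(\Kos)$ is a subcomplex with terms $\mu^nK^n(M)$. This means that $H_\mu(\Kos)=\eta_\mu K(M)$.

Two graded free resolutions are homotopy equivalent by degree preserving maps and homotopies. Fix such an equivalence $\Kos\to\Br$. Applying $H$ proves (1). In case (2) we obtain maps
\[
N_\mu(\Gamma,M)\hookrightarrow\eta_\mu N(\Gamma,M)\longrightarrow\eta_\mu K(M).
\]
The second is a quasi-isomorphism by (1) and (L1). The composite is the homotopy equivalence $H_\mu(\Br)\to H_\mu(\Kos)$. So the first is a quasi-isomorphism.
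\end{proof}

\section{Rank one units}\label{sec:units}

For a prism $P$, let $G(P)$ be the multiplicative group of rank one elements of $1+\txi P$. It contains $q^{pa}$ for every $a\in\Z_p$. We show that restriction along $a\mapsto q^{pa}$ identifies the functions on $G$ with the $\mu$-analytic functions on $\Z_p$.

Let $\mathrm{Int}_j\subset\Q[a]$ be the group of integer-valued polynomials of degree $\leq j$. With $e_k=\mu^k\binom ak$, consider the subring
\[
E=\sum_{j\geq0}\mu^j\,\mathrm{Int}_j=\bigoplus_{k\geq0}\Z[q]\,e_k\subset\Q[q,a].
\]
Define $\varphi$ by $q\mapsto q^p$ and $a\mapsto a$. Since $\binom ak^p-\binom ak\in p\,\mathrm{Int}_{pk}$, we have
\[
\varphi(e_k)=\txi^ke_k\equiv\mu^{pk}\tbinom ak\equiv e_k^p\mod pE .
\]
So $\varphi$ lifts Frobenius, and $E$ is a $\delta$-$\Z[q]$-algebra. For a prism $P$, the ring $E_P=P\widehat\otimes_{\Z[q]}E=\hsum_kPe_k$ is a prism over $P$ by (P1). Evaluation at any $a\in\Z_p$ is a $\delta$-homomorphism $E_P\to P$. The element
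\[
v=\sum_{k\geq0}\txi^ke_k\in1+\txi E_P
\]
takes the value $(1+\txi\mu)^a=q^{pa}$ at $a$. It has rank one, because it comes from $E_{A_0}$, whose elements are determined by their values.

\begin{proposition}[cf.\ {\cite{Dr}}]\label{prop:G}
The map $P[x]\{\frac{x-1}{\txi}\}\to E_P$, $x\mapsto v$, is an isomorphism. In other words, $(E_P,v)$ represents $G$ on prisms over $P$.
\end{proposition}

\begin{proof}
By base change we may take $P=A_0$. Both sides are complete and completely flat, so it suffices to work modulo $(p,\mu)$. By base change again, we may take $P=A_0/\mu=\Z_p$, where $\txi=p$, and work modulo $p$.

Prisms over $\Z_p$ are the $p$-torsion free $p$-adically complete $\delta$-rings. The source is therefore the $p$-adic completion of the smallest $\delta$-subring $Y\subset\Q[x]$ containing $\Z_{(p)}[y]$, where $\varphi(x)=x^p$ and $y=(x-1)/p$. We have $\varphi(y)=((1+py)^p-1)/p=ph$ with $h\in\Z[y]$. For $n\geq1$ and $y^{[n]}=y^n/n!$, it follows that
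\[
\delta(y^{[n]})=\frac{p^{n-1}}{n!}\,h^n-\frac{(pn)!}{p\,(n!)^p}\,y^{[pn]} .
\]
Both coefficients lie in $\Z_{(p)}$, so the ring $\bigoplus_n\Z_{(p)}y^{[n]}$ is stable under $\delta$. The second coefficient is a unit when $n$ is a power of $p$. By induction $Y$ contains all $y^{[p^i]}$, and these generate that ring. Thus $Y=\bigoplus_n\Z_{(p)}y^{[n]}$.

In $E$ we have $k!\,e_k=e_1(e_1-\mu)\cdots(e_1-(k-1)\mu)$. So the target $E_{\Z_p}$ is the completed divided power algebra on $e_1$, with $e_k=e_1^{[k]}$. Our map sends $y$ to $\sum_{k\geq1}p^{k-1}e_k=e_1+pw$, where $w$ lies in the divided power ideal. It therefore sends $y^{[n]}$ to $\sum_ie_{n-i}\,p^iw^{[i]}\equiv e_n\bmod p$. Modulo $p$, it takes a basis to a basis.
\end{proof}

\section{The comparison map: the local case}\label{sec:map}

\begin{definition}
A \emph{frame} is a pair $(\fU,S)$ of a nonempty affine open $\fU=\Spf R\subset\fX$ and a finite set $S\subset R^\times$ such that $\fU\to\widehat{\mathbb G}_m^{S_0}$ is \'etale for some $S_0\subset S$. Here $\widehat{\mathbb G}_m=\Spf\CO\langle t^{\pm1}\rangle$. The frame is \emph{\'etale} if one can take $S_0=S$.
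\end{definition}

The opens admitting a frame form a basis of $\fX$. Fix a frame $(\fU,S)$, let $U$ be the generic fiber of $\fU$, and put $\Gamma=\Z_p^S$. For any finite set $S'\subset R^\times$, define a sheaf on $(\fU/A)_\prism$ by
\[
T_{S'}(P)=\{(x_s)\in P^{S'}\mid\delta(x_s)=0,\text{ and }x_s\text{ lifts the image of }s\text{ in }P/\txi\}.
\]
The $x_s$ are units, so $G(P)^{S'}$ acts simply transitively on $T_{S'}(P)$ whenever this set is nonempty.

\begin{lemma}\label{lem:T}
The sheaf $T_S$ covers the final object of $(\fU/A)_\prism^\sim$, and it is represented by a prism $D_S$ which is completely flat over $A$. If the frame is \'etale, then $D_S$ is the completely \'etale $A\langle x_s^{\pm1}\rangle$-algebra lifting $R$.
\end{lemma}

\begin{proof}
The last assertion follows from (P1) and the lifting property of \'etale maps.

Let $P$ be any object and $s\in R^\times$, and let $b\in P$ lift the image of $s$. By (P2), the sheaf $P\times T_{\{s\}}$ is represented by the completely flat $P$-algebra $P'=P[x]\{\frac{x-b}{\txi}\}$. We claim that $P\to P'$ is a covering. Let $P\to\ell$ be a map to a perfect field killing $(p,\mu)$. It lifts to a $\delta$-homomorphism $P\to W(\ell)$ \cite[Remark 2.7]{BS}. This sends the rank one element $q$ to $[1]=1$, hence $\txi$ to $p$. The Teichm\"uller lift of the image of $b$ in $\ell$ then defines an extension $P'\to W(\ell)$. So $\Spf P'\to\Spf P$ is surjective, as claimed.

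By iteration, $P\times T_{S'}\to P$ is represented by a covering for all $P$ and $S'$. Taking $S'=S$ shows that $T_S$ covers the final object. Taking $P=D_{S_0}$ and $S'=S\smallsetminus S_0$ gives $D_S$.
\end{proof}

Let $a\in\Gamma$ act on $T_S$ by $a\cdot x=(q^{pa_s}x_s)_s$. This gives an $A$-linear action on $M_S=\CF(D_S)$, which is complete, and $\mu$-torsion free by Lemma \ref{lem:flat}. For $a=(a_1,\dots,a_n)\in\Gamma^n$ define
\[
\sigma_a\colon T_S\to T_S^{n+1},\qquad x\mapsto\bigl(x,\ a_1\cdot x,\ (a_1+a_2)\cdot x,\ \dots,\ (a_1+\dots+a_n)\cdot x\bigr).
\]
We write $\Cech(T_S,\CF)$ for the normalized complex of the cosimplicial module $\CF(T_S^{\bullet+1})$. Its terms are the intersections of the kernels of the codegeneracies.

\begin{proposition}\label{prop:cech}
The sheaves $T_S^{n+1}$ are representable, and the action of $\Gamma$ on $M_S$ is $\mu$-analytic. The maps $f\mapsto(a\mapsto\sigma_a^*f)$ define an isomorphism of complexes
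\[
\Cech(T_S,\CF)\xrightarrow{\ \cong\ }N_\mu(\Gamma,M_S).
\]
\end{proposition}

\begin{proof}
The map $(x,v_1,\dots,v_n)\mapsto(x,v_1x,\dots,v_1\cdots v_nx)$ is an isomorphism $T_S\times(G^S)^n\cong T_S^{n+1}$. By repeated use of Proposition \ref{prop:G}, its source is represented by $\hsum_kD_Se_k$, where $k\in(\N^S)^n$, and $\sigma_a$ corresponds to evaluation at $a$. Since $\CF$ is a crystal, we get
\[
\CF(T_S^{n+1})=\hsum_kM_Se_k=\Mapm(\Gamma^n,M_S),
\]
and this bijection is $f\mapsto(a\mapsto\sigma_a^*f)$. The maps $\sigma_a$ turn omission and repetition of factors of $T_S^{n+1}$ into the usual cofaces and codegeneracies of inhomogeneous cochains. In particular, the orbit map of $m\in M_S$ is a coface of $m$, so it is $\mu$-analytic. Passing to normalized complexes finishes the proof.
\end{proof}

We turn to the pro-\'etale side. Let $V_S\to U$ be the tower of finite \'etale covers obtained by adjoining a compatible system of roots $s^{1/p^n}$ for each $s\in S$. It is a $\Gamma$-torsor, where $a$ multiplies $s^{1/p^n}$ by $\zeta_{p^n}^{a_s}$, and it belongs to $\CB$ by (A1). Its \v Cech nerve over $U$ has terms $V_S^{n+1}\cong V_S\times\Gamma^n$, by the same formula as for $\sigma_a$. By (A3) and \eqref{eq:Mlocal}, the normalized \v Cech complex is
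\[
\Cech(V_S,\bM)=N(\Gamma,\bM(V_S)).
\]

Put $s^\flat=(s,s^{1/p},\dots)\in\widehat\CO^+(V_S)^\flat$. The element $[s^\flat]^p$ has rank one, and $\theta\circ\varphi^{-1}$ sends it to $s$. These elements define a morphism
\[
\rho_S\colon\alpha(V_S)\longrightarrow T_S .
\]
It is $\Gamma$-equivariant, as $a$ multiplies $[s^\flat]^p$ by $q^{pa_s}$. It induces a simplicial map $\alpha(V_S^{\bullet+1})\to T_S^{\bullet+1}$, and hence a restriction map $\Cech(T_S,\CF)\to\Cech(V_S,\bM)$. By equivariance, this is the map on cochains induced by $\rho_S^*\colon M_S\to\bM(V_S)$. Propositions \ref{prop:cech} and \ref{prop:vanEst} show that it takes values in the d\'ecalage, giving
\begin{equation}\label{eq:c}
c_S\colon\Cech(T_S,\CF)=N_\mu(\Gamma,M_S)\hookrightarrow\eta_\mu N(\Gamma,M_S)\longrightarrow\eta_\mu N(\Gamma,\bM(V_S))=\eta_\mu\Cech(V_S,\bM).
\end{equation}
We also have the natural map from \v Cech cohomology to sheaf cohomology
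\begin{equation}\label{eq:beta}
\beta_S\colon\Cech(V_S,\bM)\longrightarrow R\Gamma(U_{\text{pro\'et}},\hM).
\end{equation}

\section{The comparison theorem: the local case}\label{sec:local}

\begin{theorem}\label{thm:local}
If the frame $(\fU,S)$ is \'etale, then $c_S$ and $L\eta_\mu(\beta_S)$ are quasi-isomorphisms.
\end{theorem}

Throughout this section the frame is \'etale. We write $D=D_S$, $M=M_S$, and $M_\infty=\bM(V_S)$. Let $r$ run through $(\Z[\frac1p]\cap[0,p))^S$, and put $t^r=\prod_s[s^\flat]^{r_s}$. The map $\hsum_rDt^r\to\bA(V_S)$ is an isomorphism. Indeed, both sides are complete and completely flat, and modulo $(p,\txi)$ the $t^r$ become the elements $\prod_ss^{r_s/p}$, which form an $R/p$-basis of $\widehat\CO^+(V_S)/p$ by (A1). From the crystal property and \eqref{eq:nabla} we obtain
\begin{equation}\label{eq:decomp}
M_\infty=\hsum_rMt^r,\qquad\text{where }\gamma_s\text{ acts on }Mt^r\cong M\text{ by }q^{r_s}(1+\mu\nabla_s).
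\end{equation}
If $r_s\neq0$, its $p$-adic valuation is $-j$ for some $j\geq0$. Then $q^{r_s}-1$ is a unit multiple of $\varphi^{-j}(\mu)$, and so divides $\mu$.

\begin{lemma}\label{lem:nonint}
The map $\eta_\mu K(M)\to\eta_\mu K(M_\infty)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Given $r\neq0$, choose $s$ with $r_s\neq0$. On $Mt^r$ we have $\gamma_s-1=(q^{r_s}-1)(1+b\nabla_s)$ for some $b\in A$. By \eqref{eq:nabla}, the geometric series inverts $1+b\nabla_s$. So $\mu=(\gamma_s-1)h$ for an $A$-linear operator $h$ commuting with $\Gamma$, and $\mu$ is null-homotopic on $K(Mt^r)$. These $A$-linear homotopies extend to $K(\hsum_{r\neq0}Mt^r)$. By (L1), the d\'ecalage of this complement of $K(M)$ is acyclic.
\end{proof}

Put $\fn=\operatorname{Ker}(A\to W(\CO^\flat/\fm))$. This ideal contains $\mu$, and $\fn^2$ contains $[\varpi]$ for every $\varpi\in\fm$. Call an element of an $A$-module \emph{almost zero} if it is killed by all these $[\varpi]$.

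\begin{lemma}\label{lem:cone}
The cohomology of the cone $Q$ of $\beta_S$ is killed by $\fn$.
\end{lemma}

\begin{proof}
Apply (A2) and \eqref{eq:Mlocal} to each $V_S^{n+1}$. Since $(\fm)^2=\fm$, the \v Cech spectral sequence shows that $\fm$ kills the cohomology of $Q/p$. The ideal $\fn$ is $p$-torsion free and $\fn/p\fn=\fm$ is flat over $\CO^\flat$. Hence
\[
(\fn\otimes^L_AQ)/p=\fm\otimes_{\CO^\flat}(Q/p)=0 .
\]
So $p$ is invertible on $\fn\otimes^L_AQ$. As $Q$ is derived $p$-complete, the map $\fn\otimes_A^LQ\to Q$ is zero. Multiplication on $Q$ by any element of $\fn$ factors through this map.
\end{proof}

\begin{lemma}\label{lem:noalmost}
The cohomology of $K(M_\infty/\mu)$ has no nonzero almost zero element.
\end{lemma}

\begin{proof}
We first prove that $M/g$ has no such element for $g=\varphi^{-j}(\mu)$, $j\geq0$. By Lemma \ref{lem:flat}, it suffices to treat $M/(p,g)$, and hence $D/(p,g)$. This algebra is smooth over $\CO^\flat/g$. It descends to a smooth algebra over a finitely generated subring, and then, after localizing, over an Artinian local subring of $\CO^\flat/g$. Flat modules over such a ring are free, so $D/(p,g)$ is free over $\CO^\flat/g$. Finally, $\CO^\flat/g$ has no nonzero almost zero element, because the valuation has rank one and is not discrete.

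This settles the case $S=\emptyset$, so assume $S\neq\emptyset$. By \eqref{eq:decomp} and Lemma \ref{lem:flat}, $M_\infty/\mu$ is the $p$-adic completion of $\bigoplus_rM/\mu$, and $\gamma_s-1$ acts on the $r$th summand by the scalar $q^{r_s}-1$. For $r\neq0$, one of these scalars divides the others, and it is a unit multiple of some $g_r=\varphi^{-j}(\mu)$. Put $g_0=\mu$. A change of basis of $A^S$, depending on $r$, identifies the Koszul complex of the $r$th summand with that of the sequence $(g_r,0,\dots,0)$.

Each cohomology group of $K(M_\infty/\mu)$ is therefore a finite direct sum of copies of the kernel and the cokernel of the endomorphism $(g_r)_r$ of $M_\infty/\mu$. The kernel embeds in $\prod_rM/\mu$. Since the $M/g_r$ are $p$-torsion free, the cokernel is the $p$-adic completion of $\bigoplus_rM/g_r$, which embeds in $\prod_rM/g_r$. The first paragraph now gives the claim.
\end{proof}

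\begin{proof}[Proof of Theorem \ref{thm:local}]
In \eqref{eq:c}, the inclusion is a quasi-isomorphism by Proposition \ref{prop:vanEst} (2). The next arrow is one by Proposition \ref{prop:vanEst} (1) and Lemma \ref{lem:nonint}. This proves the claim for $c_S$.

Write $K\to L\to Q$ for the triangle defined by $\beta_S$, so that $K\simeq K(M_\infty)$. By Lemma \ref{lem:cone}, $\fn^2$ kills $H^n(Q/\mu)$. By Lemma \ref{lem:noalmost}, the connecting maps $H^n(Q/\mu)\to H^{n+1}(K/\mu)$ therefore vanish. We get a short exact sequence of Bockstein complexes
\[
0\to H^\bullet(K/\mu)\to H^\bullet(L/\mu)\to H^\bullet(Q/\mu)\to0 .
\]
As $\mu\in\fn$, we have $L\eta_\mu Q=0$ by (L1), so the third complex is acyclic by (L2). By (L2) again, $L\eta_\mu(\beta_S)$ is a quasi-isomorphism modulo $\mu$. It is also one after inverting $\mu$, since $Q[\frac1\mu]=0$. Hence it is a quasi-isomorphism.
\end{proof}

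\section{The comparison theorem: the global case}\label{sec:global}

\begin{theorem}\label{thm:global}
The maps $c_S$ and $\beta_S$ induce an isomorphism $\kappa_\CF\colon Ru_*\CF\to A\Omega_\fX(\bM)$ in $D^+(\fX_{\mathrm{Zar}},A)$. It is independent of all choices and functorial in $\CF$.
\end{theorem}

We first construct $\kappa_\CF$. Choose a resolution $\CF\to\CI$ by injective sheaves of $A$-modules. Choose also a complex $\CJ$ of injective sheaves of $A$-modules in degrees $\geq0$ representing $\hM$; it receives a map from $\bM$. Write $\Cech(T_S,\CI)$ and $\Cech(V_S,\CJ)$ for the total complexes of the normalized \v Cech double complexes. For each frame $(\fU,S)$ we have maps of complexes
\begin{equation}\label{eq:zigzag}
\begin{gathered}
(u_*\CI)(\fU)\xrightarrow{\ \sim\ }\Cech(T_S,\CI)\xleftarrow{\ \sim\ }\Cech(T_S,\CF)\xrightarrow{\ c_S\ }\eta_\mu\Cech(V_S,\bM),\\
\Cech(V_S,\bM)\longrightarrow\Cech(V_S,\CJ)\xleftarrow{\ \sim\ }(\nu_*\CJ)(\fU).
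\end{gathered}
\end{equation}
The first and last arrows are quasi-isomorphisms because $T_S$ and $V_S$ are coverings. The second is one by (P3), as the $T_S^{n+1}$ are representable. The lower row represents $\beta_S$.

Write $(\fU,S)\leq(\fU',S')$ if $\fU'\subset\fU$ and $s|_{\fU'}\in S'$ for all $s\in S$. In this situation the formulas $x_s\mapsto x_{s|_{\fU'}}$ and $s^{1/p^n}\mapsto(s|_{\fU'})^{1/p^n}$ define maps $T_{S'}\to T_S$ and $V_{S'}\to V_S$. They are transitive and commute with $\rho_S$ and $\rho_{S'}$. So \eqref{eq:zigzag} is a diagram of functors from the ordered set of frames to complexes.

For such a functor $\Phi$, let $\Phi^\sharp$ be the complex of sheaves associated with $\fU\mapsto\varinjlim_S\Phi(\fU,S)$, a presheaf on the basis of opens admitting a frame. Its stalk at $x$ is the filtered colimit of $\Phi$ over the frames with $x\in\fU$. Hence $\Phi\mapsto\Phi^\sharp$ preserves quasi-isomorphisms and $\mu$-torsion freeness, and commutes with $\eta_\mu$. Put $\CK=\Cech(T_S,\CF)^\sharp$ and $\CL=\Cech(V_S,\bM)^\sharp$. Then \eqref{eq:zigzag} yields an isomorphism $Ru_*\CF\cong\CK$ and morphisms $c\colon\CK\to\eta_\mu\CL$ and $\beta\colon\CL\to R\nu_*\hM$. We define
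\begin{equation}\label{eq:kappa}
\kappa_\CF\colon Ru_*\CF\cong\CK\xrightarrow{\ c\ }\eta_\mu\CL\xrightarrow{\ L\eta_\mu(\beta)\ }L\eta_\mu R\nu_*\hM=A\Omega_\fX(\bM).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:global}]
A morphism $\CF\to\CF'$ extends to maps $\CI\to\CI'$ and $\CJ\to\CJ'$, and so to a map of diagrams \eqref{eq:zigzag}. This proves functoriality in $\CF$. Applied to the identity, it proves independence of $\CI$ and $\CJ$. The diagram does not depend on $\varepsilon$ either, since the ideals $(\mu)$, $(\txi)$ and the maps $\rho_S$ do not.

Let $x\in\fX$, and choose an \'etale frame $(\fU,S)$ with $x\in\fU$. Its restrictions to the affine neighborhoods of $x$ in $\fU$ form a directed set of \'etale frames. The colimit of \eqref{eq:zigzag} over this set maps to the colimit over all frames containing $x$. This map is the identity on the two ends $(u_*\CI)_x$ and $(\nu_*\CJ)_x$. So the stalk of $\kappa_\CF$ at $x$ equals the composite \eqref{eq:kappa} formed with the smaller colimit. That composite is an isomorphism by Theorem \ref{thm:local}, because $L\eta_\mu$ commutes with filtered colimits.
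\end{proof}

We finish with the three compatibilities considered in \cite[\S10]{Ts2}. In each case the map on $A\Omega$ is induced by the corresponding map of the sheaves $\bM$. For Frobenius it also uses $L\eta_{\varphi(\mu)}=L\eta_{\txi}L\eta_\mu\to L\eta_\mu$ \cite[Lemmas 6.10 and 6.11]{BMS}. For products it uses the lax monoidal structure of $L\eta_\mu$ \cite[Proposition 6.7]{BMS}.

\begin{proposition}\label{prop:compat}
The isomorphisms $\kappa$ are compatible with the following maps and their counterparts for $A\Omega$.

{\rm(1)} The pullback $Ru_*\CF\to Rf_*Ru'_*(f_\prism^{-1}\CF)$, for a morphism $f\colon\fX'\to\fX$ of separated smooth $p$-adic formal schemes over $\CO$.

{\rm(2)} The map $Ru_*\CF\to\varphi_*Ru_*(\varphi^*\CF)$ induced by $m\mapsto m\otimes1$, where $\varphi_*$ is restriction of scalars along $\varphi\colon A\to A$.

{\rm(3)} The cup product $Ru_*\CF_1\otimes^L_ARu_*\CF_2\to Ru_*(\CF_1\otimes\CF_2)$, for locally finite free crystals $\CF_1$ and $\CF_2$.
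\end{proposition}

\begin{proof}
(1) Represent the pullback maps by $\CI\to f_*\CI'$ and $\CJ\to f_*\CJ'$. Let $(\fU,S)$ and $(\fU',S')$ be frames of $\fX$ and $\fX'$ with $f(\fU')\subset\fU$ and $f^*S\subset S'$. The formulas used for the transition maps give a morphism between the two diagrams \eqref{eq:zigzag}. For fixed $\fU$, $S$, and $\fU'$, such sets $S'$ are cofinal. We thus get compatible maps $\Phi^\sharp\to f_*\Phi'^\sharp$ for all terms $\Phi$ of the diagram, which proves the claim.

(2) The map $c$ is the restriction map $\CK\to\CL$, with its target shrunk to the subcomplex $\eta_\mu\CL$. Identities involving $c$ can therefore be checked in $\CL$. The semilinear map $\CF\to\varphi^*\CF$ commutes with restriction, and extends to $\CI$ and $\CJ$. On the complex $\CL$ attached to $\varphi^*\CF$, the map $L\eta_{\varphi(\mu)}\to L\eta_\mu$ is the inclusion $\eta_{\varphi(\mu)}\CL\subset\eta_\mu\CL$. The claim follows by naturality of this map.

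(3) Equip the normalized \v Cech complexes with the Alexander-Whitney products. As usual, the maps from \v Cech cohomology to sheaf cohomology carry them to the cup products. The restriction $\CK\to\CL$ respects these products strictly, since it is induced by a map of simplicial objects. The lax monoidal structure of $L\eta_\mu$ amounts to restricting the product to the subcomplexes $\eta_\mu\CL$. So each arrow in \eqref{eq:kappa} is multiplicative.
\end{proof}

\end{document}
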